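# A short proof of four determinant evaluations for path generating functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cigler and Krattenthaler evaluated four families of determinants built from generating functions for paths with up-, down- and level steps. We prove all four evaluations, including their free parameter $t$, by one elementary argument. After the matrix has been bordered, everything depends on whether a few consecutive integers have distinct distances from the multiples of a fixed period. The vanishing pattern, the signs and the polynomial factors can all be read off from these distances.

*Mathematics Subject Classification.* Primary 05A19; Secondary 05A15, 15A15.

*Key words and phrases.* Hankel determinants, Catalan numbers, Motzkin numbers, three-step paths, bordered determinants.

## 1. Introduction

Hankel determinants of numbers that count lattice paths often have very simple values. The standard examples involve the Catalan numbers $C_n$ and the Motzkin numbers $M_n$ (cf. [1]):

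$$\det_{0\le i,j\le n-1}(C_{i+j+1})=1,\qquad \det_{0\le i,j\le n-1}(C_{i+j+2})=n+1,\qquad \det_{0\le i,j\le n-1}(M_{i+j})=1.\tag{1.1}$$

Cigler and Krattenthaler [5] discovered that closed formulae persist when the steps are weighted and the paths end at an arbitrary height $k$. The answer then depends on the residue class of $n$, and for most classes it is zero. They deduced these formulae from four main theorems, which contain an additional parameter $t$. Our aim is to give a short common proof of these four theorems.

A *three-step path* consists of up-steps $(1,1)$, level steps $(1,0)$ and down-steps $(1,-1)$. These have the weights $1$, $x+y$ and $xy$, respectively, and weights are multiplied along a path. We write $\mathcal P_j(l,k)$ for the total weight of the three-step paths from $(0,l)$ to $(j,k)$, and $\mathcal P_j^+(l,k)$ for the total weight of those which stay weakly above the horizontal axis. For $n\ge1$ and $\alpha\in\{0,1\}$, put

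$$A_n^{(\alpha)}=\det_{0\le i,j\le n-1}\Big(\mathcal P_{j+\alpha}(i,k)-t(xy)^{i+1}\mathcal P_{j+\alpha}(-i-2,k)\Big),\tag{1.2}$$

$$B_n^{(\alpha)}=\det_{0\le i,j\le n-1}\Big(\mathcal P_{j+\alpha}(i,k)+t(xy)^{i}\mathcal P_{j+\alpha}(-i,k)\Big).\tag{1.3}$$

The evaluations involve the following polynomials, defined for $p\ge0$ and $K\ge1$:

$$Q_{p,K}(\tau)=\begin{cases}\displaystyle\sum_{s=0}^{p/K}\tau^{\min\{s,\,p/K-s\}}\,x^{p-sK}y^{sK}&\text{if }K\mid p,\\[3mm] \displaystyle\sum_{s=0}^{\lfloor p/K\rfloor}\tau^{\min\{s,\,\lceil p/K\rceil-s\}}\big(x^{p-sK}y^{sK}+x^{sK}y^{p-sK}\big)&\text{if }K\nmid p.\end{cases}\tag{1.4}$$

The next four statements are Theorems 8–11 of [5]. In them, $n_1$ denotes an integer.

**Theorem 1.** *For $n\ge1$ and $k\ge0$,*

$$A_n^{(0)}=\begin{cases}(-1)^{n_1\binom{k+1}2}t^{k\lfloor n_1/2\rfloor}(xy)^{(k+1)^2\binom{n_1}2}&n=n_1(k+1),\\ 0&\text{otherwise.}\end{cases}$$

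*For $k=-1$ we have $A_n^{(0)}=0$.*

**Theorem 2.** *For $n\ge1$ and $k\ge0$,*

$$A_n^{(1)}=\begin{cases}(-1)^{n_1\binom{k+1}2}t^{k\lfloor n_1/2\rfloor}(xy)^{(k+1)^2\binom{n_1}2}\,Q_{n,k+1}(t)&n=n_1(k+1),\\ (-1)^{n_1\binom{k+1}2+\binom k2}t^{k\lceil n_1/2\rceil}(xy)^{(k+1)^2\binom{n_1}2+n_1k(k+1)}\,Q_{n-k,k+1}(t)&n=n_1(k+1)+k,\\ 0&\text{otherwise.}\end{cases}$$

*For $k=-1$ we have $A_n^{(1)}=(1-t)^n(xy)^{\binom{n+1}2}$.*

**Theorem 3.** *For $n\ge1$ and $k\ge1$,*

$$B_n^{(0)}=\begin{cases}(-1)^{kn_1}(1+t)t^{kn_1-1}(xy)^{kn_1(2kn_1-k-1)}&n=2kn_1,\\ (-1)^{kn_1+\binom k2}(1+t)t^{k(n_1-1)}(xy)^{k(n_1-1)(2kn_1-k+1)}&n=2kn_1-k+1,\\ 0&\text{otherwise.}\end{cases}$$

*For $k=0$ we have $B_n^{(0)}=(1+t)^n(xy)^{\binom n2}$.*

**Theorem 4.** *For $n\ge1$ and $k\ge1$,*

$$B_n^{(1)}=\begin{cases}(-1)^{kn_1}(1+t)t^{kn_1-1}(xy)^{kn_1(2kn_1-k-1)}\,Q_{n,k}(-t)&n=2kn_1,\\ (-1)^{kn_1+\binom k2}(1+t)t^{k(n_1-1)}(xy)^{k(n_1-1)(2kn_1-k+1)}\,Q_{n,k}(-t)&n=2kn_1-k+1,\\ (-1)^{k(n_1-1)-1}(1+t)t^{kn_1-2}(xy)^{kn_1(2kn_1-k-3)+k}\,Q_{n-k+2,k}(-t)&n=2kn_1-1,\ k\ge2,\\ (-1)^{kn_1+\binom{k+1}2}(1+t)t^{k(n_1-1)}(xy)^{k(n_1-1)(2kn_1-k-1)}\,Q_{n-k,k}(-t)&n=2kn_1-k,\\ 0&\text{otherwise.}\end{cases}$$

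*For $k=0$ we have $B_n^{(1)}=(1+t)^n(xy)^{\binom n2}(x^n+y^n)$.*

*Remarks.* (1) For small $k$, two lines may apply to the same $n$. Both then give the correct value.

(2) In [5], Theorem 4 is stated with polynomials $P_{p,k}(x,y,t)$, which have $(-1)^st^{\min\{\cdots\}}$ where $Q_{p,k}(-t)$ has $(-t)^{\min\{\cdots\}}$. The two agree in all cases that occur, because $\lceil p/k\rceil$ is always even there.

The proofs in [5] treat (1.2) and (1.3) separately, and use row operations to reach a triangular or almost triangular matrix. For Theorem 2 one must then supply a suitable linear combination of all rows, and verify by a long cancellation of double and triple sums that it has a single non-zero entry. For Theorem 4 the corresponding combination is given for one residue class, and the rest is left to the reader. We know of no other proof for general $t$.

Later work concerns Hankel determinants, which in our setting correspond to $t=1$. Related modular patterns have been obtained from continued fractions (see e.g. [4, 10]), and paths with a free end point are treated in [7]. Closest to the present paper are [3, 8, 12]. Chern and Shi [3] combine a formula of Christoffel type [6, Theorem 1] with identities for Chebyshev polynomials. Their results contain the non-vanishing cases of Theorem 2 at $t=1$ and extend them to higher shifts. Yu [12] and Sun [8] work with a version of the Christoffel-type formula obtained from complementary minors.

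The underlying idea, to exchange a banded determinant for a small one, is classical for Toeplitz matrices [2, 9, 11]. Bordering is a standard way of doing this, and it is used, for example, in the proof of [12, Lemma 3.3]. Our contribution is to apply it directly to the non-Hankel matrices in (1.2) and (1.3), where every small determinant that arises has at most one term. The proof uses no result from the papers cited.

Section 2 lists the properties of three-step paths that we need. In Section 3 we introduce the bordered determinants and evaluate them. Theorems 1–4 are proved together in Section 4. In Section 5 we recover the Hankel determinants of [5], and Section 6 contains two concluding remarks.

## 2. Elementary properties of three-step paths

We have $\mathcal P_j(l,k)=\mathcal P_j(0,k-l)$ and

$$\sum_{m\in\mathbb Z}\mathcal P_j(0,m)\,z^m=\Big(z+x+y+\frac{xy}z\Big)^j.\tag{2.1}$$

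In particular, $\mathcal P_j(0,m)$ is homogeneous of degree $j-m$ in $x$ and $y$, and

$$\mathcal P_j(0,j)=1,\qquad \mathcal P_j(0,m)=0\quad\text{for }|m|>j.\tag{2.2}$$

The substitutions $z\mapsto xy/z$ and $z=-x$ in (2.1) give, respectively,

$$\mathcal P_j(0,-m)=(xy)^m\,\mathcal P_j(0,m)\tag{2.3}$$

and

$$\sum_{m\in\mathbb Z}(-x)^m\,\mathcal P_j(0,m)=\begin{cases}1&j=0,\\0&j\ge1.\end{cases}\tag{2.4}$$

Identity (2.4) is equivalent to [5, Eq. (5.27)].

## 3. Bordered determinants

Both (1.2) and (1.3) are instances of

$$D_\alpha=\det_{0\le i,j\le n-1}\Big(\mathcal P_{j+\alpha}(i,k)-\tau(xy)^{i+\varepsilon}\mathcal P_{j+\alpha}(-i-2\varepsilon,k)\Big).\tag{3.1}$$

Namely, $(\varepsilon,\tau)=(1,t)$ gives $A_n^{(\alpha)}$, and $(\varepsilon,\tau)=(0,-t)$ gives $B_n^{(\alpha)}$. We put

$$K=k+\varepsilon,\qquad d=k+2\varepsilon,$$

and assume that $K\ge1$. The easy case $K=0$ is settled at the end of Section 4.

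The $(i,j)$-entry in (3.1) is homogeneous of degree $i+j+\alpha-k$ in $x$ and $y$. Hence $D_\alpha$ is homogeneous of degree $n(n-1+\alpha-k)$, and it is determined by its values for $xy=1$. **We therefore set $y=x^{-1}$** and work over the field $\mathbb Q(x,\tau)$.

Consider the row vectors of length $n+d$ given by

$$E_m=\big(\mathcal P_j(0,m)\big)_{0\le j\le n+d-1},\qquad R_i=E_{k-i}-\tau E_{i+d}\quad(0\le i\le n-1).$$

By (2.3) we have $E_{-m}=E_m$. By (2.2), the rows $E_0,\dots,E_{n+d-1}$ form an upper triangular matrix with diagonal entries $1$. The determinant $D_\alpha$ is the minor of the rows $R_0,\dots,R_{n-1}$ in the columns $\alpha,\dots,n-1+\alpha$.

For integers $m_1,\dots,m_d$ of absolute value less than $n+d$, define

$$\langle m_1,\dots,m_d\rangle=\det(E_{m_1},\dots,E_{m_d},R_0,\dots,R_{n-1}),$$

where the arguments of $\det$ are the rows of the matrix.

**Lemma 5.** *We have*

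$$D_0=(-1)^{nd}\,\langle n,n+1,\dots,n+d-1\rangle,\tag{3.2}$$

$$D_1=(-1)^{n(d-1)}\sum_{|\ell|\le n}(-x)^\ell\,\langle \ell,n+1,\dots,n+d-1\rangle.\tag{3.3}$$

*Proof.* Let $e=(1,0,\dots,0)$. By the triangular shape of the $E_m$,

$$D_0=\det(R_0,\dots,R_{n-1},E_n,\dots,E_{n+d-1}),$$

$$D_1=\det(e,R_0,\dots,R_{n-1},E_{n+1},\dots,E_{n+d-1}).$$

Moving the rows $R_i$ to the bottom produces the stated signs. By (2.4), $e=\sum_{|\ell|<n+d}(-x)^\ell E_\ell$, and the terms with $|\ell|>n$ lead to a repeated row. $\square$

To evaluate the brackets, write $|m|=2K\nu(m)+b$ with integers $\nu(m)$ and $b$, where $-K<b\le K$, and put $\rho(m)=|b|$. Thus $\rho(m)$ is the distance from $m$ to the nearest multiple of $2K$. For $m=0,1,2,\dots$ it runs through the zigzag

$$0,1,\dots,K-1,K,K-1,\dots,1,0,1,\dots$$

We also put

$$c=\begin{cases}(-\tau)^n&\varepsilon=1,\\ (1-\tau)(-\tau)^{n-1}&\varepsilon=0.\end{cases}$$

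**Lemma 6.** *If $(\rho(m_1),\dots,\rho(m_d))$ is a permutation of $(0,\dots,d-1)$ with sign $\sigma$, then*

$$\langle m_1,\dots,m_d\rangle=\sigma\,c\,\tau^{-\nu(m_1)-\dots-\nu(m_d)}.$$

*Otherwise $\langle m_1,\dots,m_d\rangle=0$.*

*Proof.* Each of the first $d$ rows may be changed modulo the span of the $R_i$. If $K<m<n+d$, then $m\ge d$ and $R_{m-d}=E_{2K-m}-\tau E_m$. Hence $E_m\equiv\tau^{-1}E_{|m-2K|}$. The passage from $m$ to $|m-2K|<m$ preserves $\rho$ and lowers $\nu$ by $1$. By induction,

$$E_m\equiv\tau^{-\nu(m)}E_{\rho(m)}\qquad\text{for }|m|<n+d.\tag{3.4}$$

A value $\rho(m)\ge d$ is possible only if $\varepsilon=0$ and $\rho(m)=K$. In that case $E_m\equiv0$, because $R_0=(1-\tau)E_K$.

Since the determinant is alternating, it remains to show that $\langle0,1,\dots,d-1\rangle=c$. Expand the rows $E_0,\dots,E_{d-1},R_0,\dots,R_{n-1}$ in the basis $E_0,\dots,E_{n+d-1}$, which has determinant $1$. As $|k-i|\le i+d$, the coefficient matrix is lower triangular. Its diagonal entry is $1$ in each of the first $d$ rows and $-\tau$ in the row $R_i$, except that it is $1-\tau$ when $\varepsilon=i=0$. The product of these entries is $c$. $\square$

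*Example.* Let $\varepsilon=1$ and $k=2$, so that $K=3$ and $d=4$. On $3,4,5,6$ the function $\rho$ takes the values $3,2,1,0$, and $\nu$ takes the values $0,1,1,1$. Thus $A_3^{(0)}=(-t)^3t^{-3}=-1$. On $4,5,6,7$ the values of $\rho$ are $2,1,0,1$, so $A_4^{(0)}=0$.

## 4. The main theorems

We first evaluate (3.1) for both values of $\varepsilon$ at once. In the following table, $h$ is a positive integer, and line (iii) is to be omitted if $d=1$.

| | $n$ | $p$ | $\rho(p);\ \rho(n+1),\dots,\rho(n+d-1)$ | $\sigma$ | $N$ |
|---|---|---|---|---|---|
| (i) | $2Kh$ | $n$ | $0;\ 1,\dots,d-1$ | $1$ | $dh$ |
| (ii) | $2Kh-d+1$ | $n$ | $d-1;\ d-2,\dots,0$ | $(-1)^{\binom d2}$ | $dh-\varepsilon$ |
| (iii) | $2Kh-1$ | $2Kh-d+1$ | $d-1;\ 0,\dots,d-2$ | $(-1)^{d-1}$ | $dh-\varepsilon$ |
| (iv) | $2Kh-d$ | $2Kh-2K$ | $0;\ d-1,\dots,1$ | $(-1)^{\binom{d-1}2}$ | $dh-1-\varepsilon$ |

**Proposition 7.** *Let $K\ge1$ and $xy=1$, and write $\gamma=\sigma c\,\tau^{-N}$. Then $D_0=\gamma$ in lines* (i) *and* (ii)*, and $D_0=0$ for all other $n$. Moreover, $D_1=\gamma\,Q_{p,K}(\tau)$ in lines* (i)–(iv)*, and $D_1=0$ for all other $n$.*

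*Proof.* The zigzag $\rho$ turns at each multiple of $K$. So, if $\rho$ takes distinct values less than $d$ on a set of consecutive integers, then this set lies in an interval

$$[2Kh,\,2Kh+d-1]\qquad\text{or}\qquad[2Kh-d+1,\,2Kh].$$

Each such interval contains $d$ integers. By Lemmas 5 and 6, $D_0$ therefore vanishes unless $n,\dots,n+d-1$ fill one of these intervals. This gives lines (i) and (ii). Likewise, $D_1$ vanishes unless $n+1,\dots,n+d-1$ fill one of them except for its first or its last point. This gives the four lines. (For $d=1$ there is no condition, and lines (i) and (iv) cover all $n$.)

In each line, exactly one of $0,\dots,d-1$ is missing from $\rho(n+1),\dots,\rho(n+d-1)$, and $p$ is the largest integer $\le n$ at which $\rho$ takes the missing value. The resulting permutation and its sign $\sigma$ are shown in the table. On $p,n+1,\dots,n+d-1$ the function $\nu$ equals $h$, except that $\nu(2Kh-d+1)=h-\varepsilon$ and $\nu(2Kh-2K)=h-1$. These values add up to $N$, so Lemma 6 gives

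$$\langle p,n+1,\dots,n+d-1\rangle=\gamma.$$

The number $n(d-1)+p$ is even in all four lines. In lines (i) and (ii) it equals $nd$, and (3.2) yields $D_0=\gamma$.

In (3.3), only those $\ell$ with $\rho(\ell)=\rho(p)$ contribute. These are the $\ell\equiv\pm p\pmod{2K}$ with $|\ell|\le p$. They all have the parity of $p$, so Lemma 6 gives

$$D_1=\gamma\sum_{\substack{|\ell|\le p\\ \ell\equiv\pm p\ (\mathrm{mod}\ 2K)}}\tau^{\nu(p)-\nu(\ell)}x^\ell.\tag{4.1}$$

The indices in (4.1) are $\ell=p-2Ks$ with $0\le s\le p/K$, together with their negatives if $K\nmid p$. Put $\mu=\lceil p/K\rceil$. By the table, either $p=\mu K$, or $\mu=2h$ and $p=2Kh-b$ with $0<b<K$. In both cases $\nu(p-2Ks)=\lfloor|\mu-2s|/2\rfloor$, and hence

$$\nu(p)-\nu(p-2Ks)=\tfrac12\big(\mu-|\mu-2s|\big)=\min\{s,\mu-s\}.$$

Since $x^{p-2Ks}=x^{p-sK}y^{sK}$, the sum in (4.1) is $Q_{p,K}(\tau)$. $\square$

*Proof of Theorems 1–4.* For $K\ge1$ we only have to substitute in Proposition 7.

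For Theorems 1 and 2 we have $\tau=t$, $K=k+1$, $d=k+2$ and $c=(-t)^n$. The four lines become the following, with $p=n_1(k+1)$ throughout.

| | $n$ | $n_1$ | $\gamma$ |
|---|---|---|---|
| (i) | $n_1(k+1)$ | $2h$ | $t^{kh}$ |
| (ii) | $n_1(k+1)$ | $2h-1$ | $(-1)^{\binom{k+1}2}t^{k(h-1)}$ |
| (iii) | $n_1(k+1)+k$ | $2h-1$ | $(-1)^kt^{kh}$ |
| (iv) | $n_1(k+1)+k$ | $2h-2$ | $(-1)^{\binom k2}t^{k(h-1)}$ |

For Theorems 3 and 4 we have $\tau=-t$, $K=d=k$ and $c=(1+t)t^{n-1}$. Here $n_1=h$, and the four lines become the following.

| | $n$ | $p$ | $\gamma/(1+t)$ |
|---|---|---|---|
| (i) | $2kh$ | $n$ | $(-1)^{kh}t^{kh-1}$ |
| (ii) | $2kh-k+1$ | $n$ | $(-1)^{kh+\binom k2}t^{k(h-1)}$ |
| (iii) | $2kh-1$ | $n-k+2$ | $(-1)^{k(h-1)-1}t^{kh-2}$ |
| (iv) | $2kh-k$ | $n-k$ | $(-1)^{kh+\binom{k+1}2}t^{k(h-1)}$ |

These are the asserted values for $xy=1$. Now $D_\alpha$ has degree $n(n-1+\alpha-k)$, and $Q_{p,K}$ is homogeneous of degree $p$. For general $x$ and $y$, each value must therefore be multiplied by $(xy)^{(n(n-k)-p)/2}$. This is the power of $xy$ stated in the theorems.

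Finally, let $K=0$, that is, $k=-\varepsilon$, and again take $xy=1$. The $(i,j)$-entry in (3.1) is then $(1-\tau)\mathcal P_{j+\alpha}(0,i+\varepsilon)$.

- If $\alpha=\varepsilon$, the matrix is triangular and $D_\alpha=(1-\tau)^n$.
- If $\alpha=0$ and $\varepsilon=1$, the first column vanishes.
- If $\alpha=1$ and $\varepsilon=0$, take the vectors $e$ and $E_m$ of length $n+1$. Then $D_1=(1-\tau)^n\det(e,E_0,\dots,E_{n-1})$. Only the terms $\ell=\pm n$ of $e=\sum_\ell(-x)^\ell E_\ell$ contribute, whence $D_1=(1-\tau)^n(x^n+y^n)$.

Homogeneity supplies the powers of $xy$ as before. $\square$

## 5. Specialisations

Theorems 1–4 are polynomial identities, so we may put $t=1$. This yields the Hankel determinants of [5, Theorems 1–4]. We include the deduction for completeness; the path-cutting argument is the one from [5, Section 4].

**Corollary 8.** *For $n\ge1$, $k\ge0$ and $\alpha\in\{0,1\}$,*

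$$\det_{0\le i,j\le n-1}\big(\mathcal P^+_{i+j+\alpha}(0,k)\big)=A_n^{(\alpha)}\Big|_{t=1},\qquad \det_{0\le i,j\le n-1}\big(\mathcal P_{i+j+\alpha}(0,k)\big)=\tfrac12\,B_n^{(\alpha)}\Big|_{t=1}.$$

*Proof.* Let $l\ge0$, and consider a path from height $l$ to height $k$ which visits height $-1$. Reflect the portion before the first such visit in the horizontal line at height $-1$. This is a bijection onto the paths from height $-l-2$ to height $k$, and it divides the weight by $(xy)^{l+1}$. Hence

$$\mathcal P_j^+(l,k)=\mathcal P_j(l,k)-(xy)^{l+1}\mathcal P_j(-l-2,k).$$

Splitting paths after their $i$-th step, and using (2.3) in the second formula, we obtain

$$\mathcal P^+_{i+j+\alpha}(0,k)=\sum_{l=0}^i\mathcal P_i^+(0,l)\,\mathcal P^+_{j+\alpha}(l,k),$$

$$\mathcal P_{i+j+\alpha}(0,k)=\sum_{l=0}^i w_l\,\mathcal P_i(0,l)\Big(\mathcal P_{j+\alpha}(l,k)+(xy)^l\mathcal P_{j+\alpha}(-l,k)\Big),$$

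where $w_0=\frac12$ and $w_l=1$ for $l\ge1$. Thus the two Hankel matrices arise from the matrices in (1.2) and (1.3) at $t=1$ by left multiplication with triangular matrices of determinants $1$ and $\frac12$, respectively. $\square$

At $t=1$ the sums (1.4) are geometric, and they take the forms used in [5]:

$$Q_{mK,K}(1)=\frac{y^{(m+1)K}-x^{(m+1)K}}{y^K-x^K},\qquad Q_{2kh,k}(-1)=\frac{x^{(2h+1)k}+y^{(2h+1)k}}{x^k+y^k},$$

$$Q_{2kh-k+1,k}(-1)=\frac{(x-y)(x^{2kh}-y^{2kh})}{x^k+y^k}\qquad(k\ge2).$$

Since $\mathcal P_j^+(0,0)$ equals $C_{j+1}$ for $x=y=1$ and $M_j$ for $x+y=xy=1$, the case $k=0$ contains (1.1).

## 6. Concluding remarks and questions

**6.1. The origin of the modular pattern.** The congruence (3.4) expresses the same periodicity as the row operations in [5, Eqs. (5.6), (5.7), (6.4), (6.5)]. In [5] these operations are carried out on the $n$ rows of the matrix. Here they act only on the $d$ bordering rows, each of which becomes a multiple of a single $E_m$. For this reason no linear combination of rows has to be guessed and no cancellation has to be checked. The monomials of $Q_{p,K}$ are precisely the surviving terms of (3.3).

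**6.2. Higher shifts.** The determinant (3.1) makes sense for every $\alpha\ge0$. For $2\le\alpha\le d$ one can border it with $\alpha$ unit vectors in place of $e$, but the small determinant then has $\alpha$ rows which need not be sparse. For $\varepsilon=1$ and $t=1$, Chern and Shi [3] obtain closed forms for such shifts in certain residue classes. It would be interesting to know which of these extend to arbitrary $t$.
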